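# Parameter Modulation–Estimation over the Poisson Channel: Suboptimality of Separation and the Optimal Exponent in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-dimensional parameter modulates the intensity of a Poisson process, under a peak constraint and a duty cycle constraint $\sigma$, and is estimated from the arrival times. We study the optimal exponential decay rate of the mean power-$\alpha$ error (MP$\alpha$E) with the transmission time. For $k=\sigma=1$ and $\alpha\geq(1+\sqrt5)/2$, Burnashev and Kutoyants showed that quantization followed by channel coding is optimal, and they left smaller moments open. We prove that this architecture is strictly suboptimal whenever $\alpha<k$ or $\sigma<k/(k+\alpha)$, by constructing a better, layered system. We also derive two converse bounds. For $\sigma=1$ and $\beta=\alpha/k\to0$, the bounds determine the optimal exponent as
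$$\frac{\beta}{e}\left[1-\frac23\sqrt{2\beta}+\frac{\beta}{9}+O(\beta^{5/4})\right].$$
The second term is two thirds of the one incurred by separation. For fixed $\beta$, a gap between the bounds remains.

## I. Introduction

In waveform communication [1, Chapter 8], a continuous parameter is mapped to a signal of duration $T$ and estimated from the channel output. The moments of the estimation error can decay exponentially with $T$, and the problem is to find the best exponent over all modulators and estimators. We consider it for the ideal Poisson channel, which models direct detection of light without dark current.

The standard system is based on *separation*. It quantizes the parameter and protects the index with an optimal channel code. Burnashev [2] proved that this is exponentially optimal for a scalar parameter and $\alpha\geq2$ on the unlimited-bandwidth Gaussian channel. On the Poisson channel, Burnashev and Kutoyants [3] found the optimal exponent for a scalar parameter and $\alpha\geq(1+\sqrt5)/2$. It is again the separation exponent. For smaller $\alpha$ they obtained bounds that do not meet. For discrete channels, Hochwald and Zeger [5] analyzed separation in high dimensions, and Merhav [6] derived a converse from the reliability function. These arguments give the leading term of the exponent as $\alpha/k\to0$, but not the next one.

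Closely related is the work of Weinberger and Merhav [7] on the band-limited Gaussian channel. They transform a given system into one that is easier to bound, in two ways. The first uses a measuring argument to confine signals to a spherical cap, and applies a dimension-free converse inside the cap. The second replicates the system in many frequency bands, and lets the band index carry the coarse part of the parameter. They also suggest that hierarchical codes might outperform separation on their channel, but do not establish this.

We use an argument of the first kind on the Poisson channel. Caps defined by a cross-entropy constraint yield converse bounds. Superposition on *overlapping* time windows, which resembles their replication, yields an achievability bound. The consequences are as follows.

1. Separation is strictly suboptimal if $\alpha<k$ or $\sigma<k/(k+\alpha)$. For the mean square error (MSE), this covers every $k\geq3$, and also $k=1$ when $\sigma<1/3$. To our knowledge, no system was known to beat separation on this channel.
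2. The first three terms of the optimal exponent are determined as $\alpha/k\to0$.
3. As $\sigma\to0$, the optimal exponent per photon approaches $1$ faster than any power of $1/\log(1/\sigma)$. Separation does not do so.

We do not determine the exponent exactly for fixed $\alpha/k$. In particular, the optimality of separation for $k=\sigma=1$ and $1\leq\alpha<(1+\sqrt5)/2$ remains open.

Several other ingredients are known. Combining a list argument with a two-signal bound is due to Shannon, Gallager and Berlekamp [8]. The entropy inequality that ends the proof of the cap bound is that of priority encoding transmission [9]. Superposition on Poisson channels was studied in [10]. The second converse uses Poisson embedding [11], and the Ramsey–Komlós symmetrization argument [12], which appears in zero-rate converses such as [13].

Section II formulates the problem. Section III outlines and states the bounds, and Section IV compares them. The proofs are in the appendices.

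## II. System Model and Background

Logarithms are natural, $[z]_+=\max\{z,0\}$, and $|S|$ is the measure or the cardinality of $S$, according to context.

A *modulator* maps $u\in[0,1)^k$ to a measurable intensity $s(t,u)$ with
$$0\leq s(t,u)\leq1,\qquad \int_0^T s(t,u)\,dt\leq\sigma T,$$
where $0<\sigma\leq1$. A peak value other than $1$ only rescales $T$. The *estimator* $\hat u$ observes a Poisson process of intensity $s(\cdot,u)$ on $[0,T]$. The optimal MP$\alpha$E exponent is
$$E^*=\limsup_{T\to\infty}-\frac1T\log\ \inf_{s,\hat u}\ \sup_u\ \mathbb E_u\|\hat u-u\|^\alpha .$$
Our achievability bound holds with $\liminf$ as well. All bounds depend on $\alpha$ and $k$ through
$$\beta=\alpha/k,\qquad b=1+\beta,\qquad a=\log b .$$

Wyner [4] showed that the reliability function of this channel is
$$E(R)=\max_{q\leq\sigma,\ 0\leq\rho\leq1}\left[q-q^{1+\rho}-\rho R\right].$$
The separation exponent is therefore
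$$E_{\rm sep}=\max_R\min\{E(R),\beta R\}=\max_{q\leq\sigma,\ 0\leq\rho\leq1}\frac{\beta q(1-q^\rho)}{\beta+\rho}.\tag{1}$$
The method of [6] gives the channel coding converse $E_{\rm cc}=\min_R[E(R)+\beta R]$. For $\sigma=1$ and $\beta\leq1$ it equals $\beta b^{-b/\beta}$. The exact result of [3] is $E^*=\alpha/(4(1+\alpha))$ for $k=\sigma=1$ and $\alpha\geq(1+\sqrt5)/2$. These results serve only as benchmarks.

## III. Exponential Bounds on the MP$\alpha$E

We present two converse bounds and then an achievability bound.

The *cap bound* expands the parameter into digits. A small MP$\alpha$E forces each digit to be decoded with an exponent that grows with its significance. Suppose that only a fraction $\tau$ of the expected photons is observed. A measuring argument places the transmitted signal in a cap determined by these photons. Among sufficiently many signals in the cap, two overlap substantially and are easily confused. A well-protected digit must therefore be almost determined by these photons alone. Making it decodable from few photons, in turn, requires a small duty cycle.

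Let $y_0$ be the positive root of $e^y-1=by$, and define
$$r(y)=\begin{cases}(1-e^{-y})/b,& y\leq y_0,\\ \left(1-(1+y)e^{-y}\right)/\beta,& y\geq y_0,\end{cases}\qquad
\Lambda(y)=\int_0^{\min\{y,y_0\}}\frac{z\,dz}{e^z-1}+\frac{[y^2-y_0^2]_+}{2\beta}.$$

**Theorem 1 (Cap bound).** *For all $\beta>0$ and $0<\sigma\leq1$,*
$$E^*\leq E_{\rm cap}:=\sup_{y>0}\ \beta r(y)\min\{\sigma,e^{-\Lambda(y)}\}.$$

The *coupling bound* confuses two families of signals in the cap, instead of two individual signals. It generates likely outputs for many families from one random source, selects two families, and keeps their common photons. This gives a recursion for the number of signals consistent with a fraction $\tau,b\tau,b^2\tau,\ldots$ of the photons.

For $0<q\leq1$, let $\theta\in(0,1]$ solve
$$\sum_{j\geq0}\left[\log\frac1{b^j\theta}\right]_+=\log\frac1q,\tag{2}$$
and define
$$f(q)=\frac\beta b\sum_{j\geq0}[b^{-j}-\theta]_+,\qquad E_{\rm rep}=\max_{q\leq\sigma}\ qf(q).\tag{3}$$

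**Theorem 2 (Coupling bound).** *For $0<\beta\leq1$ and $0<\sigma\leq1$,*
$$E^*\leq E_{\rm rep}+10\,\beta^{9/4}.$$

Each converse has an identifiable weakness. The cap bound ignores the many possible values of the less significant digits of a false signal. The coupling bound accounts for them, but discards photons, and this causes its error term.

For achievability, take any on–off system and copy it into exponentially many time windows. Each window occupies a fraction $\theta$ of the time axis, and the windows are independent as events. The coarse part of the parameter selects a window, and the remainder drives the copy. The receiver finds a window containing all the photons, and then applies the original estimator. Repeating this operation gives the following bound.

**Theorem 3 (Replication bound).** *Let $0<\theta_0\leq\cdots\leq\theta_{K-1}\leq1$ and $q=\prod_j\theta_j\leq\sigma$. Then*
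$$E^*\geq q\,\frac\beta b\sum_{j=0}^{K-1}b^{-j}(1-\theta_j).\tag{4}$$
*In particular, $\theta_j=\min\{1,b^j\theta\}$ gives $E^*\geq E_{\rm rep}$.*

*Remark 4.* With $L=\log(1/q)$, one has $df/dL=\beta\theta/b$. For $\sigma=1$, the maximum in (3) is therefore attained where $f=\beta\theta/b$. Let $K$ be the largest integer with $1+b+\cdots+b^{K-1}\leq K+1$. Then
$$E_{\rm rep}=\frac\beta b\;b^{K(K-1)/2}\left(\frac{1+b^{-1}+\cdots+b^{-(K-1)}}{K+1}\right)^{K+1}.$$
This equals $\beta/(4b)$ for $\beta\geq1$. A second layer appears below $\beta=1$, and the number of layers grows like $\sqrt{2/\beta}$ as $\beta\to0$. We conjecture that $E^*=E_{\rm rep}$ always.

## IV. Results and Comparison among the Bounds

The table lists the bounds, divided by $\beta$, for the MSE and $\sigma=1$. We do not claim that $E_{\rm cap}$ improves the scalar converse of [3] near the range in which that converse is exact.

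| $k$ | $E_{\rm sep}/\beta$ | $E_{\rm rep}/\beta$ | $E_{\rm cap}/\beta$ | $E_{\rm cc}/\beta$ |
|---|---|---|---|---|
| 2 | 0.125 | 0.125 | 0.145 | 0.250 |
| 3 | 0.150 | 0.152 | 0.174 | 0.279 |
| 4 | 0.167 | 0.171 | 0.194 | 0.296 |
| 20 | 0.247 | 0.266 | 0.277 | 0.350 |
| 200 | 0.321 | 0.334 | 0.335 | 0.366 |

The next three propositions are proved in Appendix C.

**Proposition 5.** *If $\beta<1$ or $\sigma<1/(1+\beta)$, then $E^*>E_{\rm sep}$.*

For small moments or high dimensions, Theorems 2 and 3 agree through the third term.

**Proposition 6.** *For $\sigma=1$ and $\beta\to0$,*
$$E^*=\frac\beta e\left[1-\frac23\sqrt{2\beta}+\frac\beta9+O(\beta^{5/4})\right],\qquad
E_{\rm sep}=\frac\beta e\left[1-\sqrt{2\beta}+O(\beta)\right].$$

Here $1/e$ is the channel capacity. Since $E_{\rm cc}=(\beta/e)(1-O(\beta))$, the benchmarks left open whether any back-off of order $\sqrt\beta$ is necessary. Exactly two thirds of the separation back-off is necessary.

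For a small duty cycle, $E^*/\sigma$ is the exponent per available photon.

**Proposition 7.** *Fix $\beta$ and let $L=\log(1/\sigma)$. There are $c_1,c_2>0$ such that, for large $L$,*
$$c_1\sqrt L\,e^{-\sqrt{2\beta L}}\leq1-\frac{E^*}{\sigma}\leq c_2\sqrt L\,e^{-\sqrt{2aL}}.$$
*In contrast, $1-E_{\rm sep}/\sigma\sim(\log L)/(\beta L)$.*

## Appendix A: Proofs of Converse Bounds

Both proofs begin with the same reduction. Suppose that the MP$\alpha$E is at most $e^{-ET}$ along a sequence $T\to\infty$, where $E>0$. "With high probability" (w.h.p.) means with probability tending to $1$ along this sequence.

*Digits.* Fix an integer $J\geq1$ and $\delta>0$ with $\beta(J+1)\delta<E$. Let $m=\lceil e^{\delta T/k}\rceil$, and restrict the parameter to
$$u=\sum_{j=1}^J2D_j(2m)^{-j},\qquad D_j\in\{0,\ldots,m-1\}^k .$$
Points with different prefixes $D^j=(D_1,\ldots,D_j)$ are at least $(2m)^{-j}$ apart. Decode to the point nearest to $\hat u$. By Markov's inequality, the maximal probability $p_j$ of an error in $D^j$ satisfies
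$$p_j\leq2^\alpha(2m)^{\alpha j}e^{-ET}=e^{-(E-\beta j\delta)T+O(1)}.$$

*Signals as sets.* The channel output is the time projection of a unit-intensity Poisson process on $S_u=\{(t,z):0\leq z<s(t,u)\}$. Append a dummy region of measure $1$, which the decoder ignores, and use it to round each $|S_u|$ up to a positive integer. All signals now lie in a space $\Omega$ of measure $T+1$. Keep only the signals having the most frequent measure $N$, and let $U$ be uniform over them. At least a fraction $1/(T+1)$ remains, so
$$H(D_j|D^{j-1})\geq\delta T-O(\log T).\tag{A.1}$$

Pass to a subsequence with $N/T\to q\leq\sigma$. The first digit takes more than one value, and the output is empty with probability $e^{-N}$. Hence $p_1\geq e^{-N}/2$, which gives $q\geq E-\beta\delta>E/2$. Put
$$L=\log(1/q),\qquad\Delta=\delta/q,\qquad r_j=(J-j+1)\Delta<1/\beta .$$
For some fixed $\gamma>0$ and all large $N$,
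$$p_j\leq e^{-N(\beta r_j+\gamma)}.\tag{A.2}$$

*Samples.* Given $U$, let $X_1,X_2,\ldots$ be independent and uniform on $S_U$. An output with $n$ photons is distributed as $X^n$. For $n\leq3N$, this count has probability
$$\pi(n)=e^{-Nd(n/N)+O(\log N)},\qquad d(\nu)=1-\nu+\nu\log\nu .$$
For $0<\tau\leq1$, set $n=\lceil\tau N\rceil$. Let $\mathcal L_j$ be the set of signals that contain $X^n$ and have the true prefix $D^j$. Given $(X^n,D^j)$, the signal is uniform on $\mathcal L_j$.

Fix $j$. Call $u\in\mathcal L_{j-1}$ *safe* if the following holds for every $n\leq n'\leq3N$: when fed $X^n$ and $n'-n$ fresh samples from $S_u$, the decoder errs in the first $j$ digits of $u$ with probability at most $N^2p_j/\pi(n')$. By Markov's inequality and a union bound, $U$ is safe w.h.p.

The first lemma is the measuring argument.

**Lemma 8.** *There is a function $\bar\lambda\geq0$ on $\Omega$, determined by $(X^n,D^{j-1})$, with $\int\bar\lambda=N$, such that for every $\epsilon>0$, w.h.p.,*
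$$\frac1N\int_{S_U}\log\frac1{\bar\lambda}\leq\frac{r_j-N^{-1}\log|\mathcal L_{j-1}|}{\tau}+\epsilon .$$

*Proof.* Let $\lambda_i(\omega)=\mathbb P[\omega\in S_U|X^{i-1},D^{j-1}]$. Sample $i$ multiplies the number of consistent signals by $\lambda_i(X_i)$. Thus
$$\sum_{i=1}^n\log\frac1{\lambda_i(X_i)}\leq Nr_j-\log|\mathcal L_{j-1}|+o(N).$$
Given $(U,X^{i-1})$, term $i$ has mean $N^{-1}\int_{S_U}\log(1/\lambda_i)$. Its unconditional second moment is $N^{-1}\mathbb E\int\lambda_i\log^2\lambda_i\leq|\Omega|/N=O(1)$. By orthogonality of martingale differences, replacing the terms by their conditional means changes the sum by $o(N)$ in probability. Take $\bar\lambda=n^{-1}\sum_i\lambda_i$ and apply Jensen's inequality. ∎

**Lemma 9.** *Suppose that $\tau\leq\nu\leq1$ and*
$$d(\nu)+(\nu-\tau)r_j/\tau\leq\beta r_j.\tag{A.3}$$
*Then $(X^n,D^{j-1})$ determines a list of bounded size that contains $D_j$ w.h.p. In particular, $H(D_j|X^n,D^{j-1})=o(N)$.*

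*Proof.* Let $c=r_j/\tau+\epsilon$, with $2\epsilon<\gamma$. The *cap* consists of the signals $S\in\mathcal L_{j-1}$ with $\int_S\log(1/\bar\lambda)\leq cN$. List the $j$-th digits of its safe members. By Lemma 8, this list contains $D_j$ w.h.p.

Suppose that the list has $K$ distinct entries, and let $g$ be the average of the indicators of $K$ corresponding signals. Since $\int g=\int\bar\lambda=N$,
$$\log\left(\frac1N\int g^2\right)\geq\frac1N\int g\log g\geq\frac1N\int g\log\bar\lambda\geq-c .$$
Two of the signals therefore intersect in measure at least $N(e^{-c}-1/K)$. For a large constant $K$, this is at least $Ne^{-c-\epsilon}$.

Let $n'=\lceil\nu N\rceil$. The laws of $n'-n$ fresh samples from these two signals have a common part of mass at least $e^{-(c+\epsilon)(n'-n)}$. Their conditional error probabilities sum to at least this amount. By safety, (A.2) and (A.3), the sum is at most $\exp\{-N[(\nu-\tau)r_j/\tau+\gamma]+o(N)\}$. This is a contradiction for large $N$. Fano's inequality for lists gives the last claim. ∎

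**Proof of Theorem 1.** Set $\nu(y)=e^{-y}$. Set $\tau(y)=r(y)/y$ for $y\leq y_0$, and $\tau(y)=e^{-y}$ for $y\geq y_0$. Direct substitution gives
$$\tau\leq\nu,\qquad d(\nu)+(\nu-\tau)r/\tau=\beta r,\qquad d\Lambda=dr/\tau .$$
As $y$ increases, $r$ increases from $0$ to $1/\beta$, and $\tau$ decreases from $1/b$ to $0$. Define $y_j$ by $r(y_j)=r_j$ for $1\le j\le J$, and let $n_j=\lceil\tau(y_j)N\rceil$. Then $n_1\leq\cdots\leq n_J$.

Let $I_j(n)=I(U;X^n|D^j)$. By exchangeability, its increments are nonincreasing, and hence so is $I_j(n)/n$. Also $I_0(1)\leq\log(|\Omega|/N)=L+o(1)$. The chain rule, (A.1) and Lemma 9 give
$$\frac{I_{j-1}(n_j)}{n_j}\geq\frac{\Delta}{\tau(y_j)}+\frac{I_j(n_j)}{n_j}-o(1).$$
Chaining these inequalities, and using that $1/\tau$ increases with $r$,
$$L\geq\sum_{j=1}^J\frac{\Delta}{\tau(y_j)}\geq\int_0^{r_1}\frac{dr}{\tau}=\Lambda(y_1).$$
Thus $\beta J\delta=\beta r_1q\leq E_{\rm cap}$. Let $\delta\to0$ with $\beta J\delta\to E$. ∎

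The coupling bound needs a substitute for the overlap estimate in Lemma 9. On $[0,1]^2$, define the continuous function
$$G(\lambda,\lambda')=\int_0^\lambda\left[1-\frac{\lambda'}z\right]_+dz=\lambda-\mu+\mu\log\frac\mu\lambda,\qquad\mu=\min\{\lambda,\lambda'\}.$$

**Lemma 10.** *For every $\epsilon>0$ there is $K$ with the following property. Let $\lambda^1,\ldots,\lambda^K,\bar\lambda$ be $[0,1]$-valued random variables with equal means, such that $\mathbb E[\lambda^i\log(\lambda^i/\bar\lambda)]\leq B$ for all $i$. Then, for some $i\neq l$, both $\mathbb EG(\lambda^i,\lambda^l)$ and $\mathbb EG(\lambda^l,\lambda^i)$ are at most $B+\epsilon$.*

*Proof.* First let $V,V'$ be i.i.d. in $[0,1]$, and put $M(z)=\mathbb E\min\{V,z\}$, so that $M'(z)=\mathbb P[V>z]$. Then
$$\mathbb EG(V,V')=\int M'(z)\left(1-\frac{M(z)}z\right)dz\leq\int M'(z)\log\frac z{M(z)}\,dz=\mathbb E\left[V\log\frac V{\mathbb EV}\right].$$
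Apply this pointwise to the empirical law of any subfamily of the $\lambda^i$, whose average we call $g$. Since $\mathbb E[g\log(g/\bar\lambda)]\geq0$, the average of $\mathbb EG(\lambda^i,\lambda^l)$ over all ordered pairs of that subfamily is at most $B$.

Divide $[0,1]$ into finitely many bins, so that $G$ varies by at most $\epsilon/4$ on each product of bins. Color a pair $i<l$ by the joint law of its bins, rounded to accuracy $\xi$. For large $K$, Ramsey's theorem gives $2s+1$ indices whose pairs all have the same color $P$.

Fix bins $A,A'$. Let $g_-$ and $g_+$ be the averages of $\mathbb I\{\lambda^i\in A\}$ over the first $s$ and the last $s$ of these indices. Expanding the square gives $\mathbb E(g_--g_+)^2\leq2/s+4\xi$. Take the inner product with the indicator that the middle variable lies in $A'$. This yields
$$|P(A,A')-P(A',A)|\leq2\xi+\sqrt{2/s+4\xi}.$$
For large $s$ and small $\xi$, every off-diagonal value $\mathbb EG(\lambda^i,\lambda^l)$ in the subfamily is therefore within $\epsilon$ of the average. ∎

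Write $\mathsf P(\tau,h)$ for the statement that $|\mathcal L_0|\leq e^{hN}$ w.h.p. when $n=\lceil\tau N\rceil$.

**Lemma 11.** *Let $b\tau\leq1$ and $\ell=\log(1/\tau)$. If $\mathsf P(b\tau,h')$ holds and*
$$bh>h'+\Delta+d(b\tau)+\sqrt2\,\beta\ell^{3/2},\tag{A.4}$$
*then $\mathsf P(\tau,h)$ holds.*

*Proof.* Suppose not, and fix a small $\epsilon>0$.

*Step 1: Large classes in a cap.* Since $|\mathcal L_J|=1$, there are $j$ and $p>0$ such that, along a subsequence, the event
$$|\mathcal L_{j-1}|\geq e^{hN}N^{-J},\qquad|\mathcal L_j|\leq|\mathcal L_{j-1}|/N\tag{A.5}$$
has probability at least $p$. On this event, the true digit has posterior probability at most $1/N$. No list of bounded size can then contain it w.h.p. Lemma 9 with $\nu=\tau$ implies
$$\beta r_j<d(\tau).\tag{A.6}$$

Let $c=(r_j-h)/\tau+\epsilon$. Call $S\in\mathcal L_{j-1}$ *good* if it is safe and $\int_S\log(1/\bar\lambda)\leq cN$. Partition $\mathcal L_{j-1}$ into at most $2m^k$ classes, according to the $j$-th digit and to goodness. Call a class *admissible* if it is good, has at least $e^{(h-\Delta-\epsilon)N}$ members, and its digit has posterior probability at most $1/N$.

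W.h.p., the class of $U$ contains at least a fraction $1/(2m^kN)$ of $\mathcal L_{j-1}$. By (A.5) and Lemma 8, it is admissible with probability at least $p-o(1)$. Given $(X^n,D^{j-1})$, draw $K$ classes independently from its posterior law. By Jensen's inequality, they are all admissible and have distinct digits with probability at least $p^K-o(1)$.

*Step 2: Coupling.* Put $t=\beta\tau+\epsilon$. Let $\Pi$ be an independent unit-intensity Poisson process on $[0,t]\times\Omega\times[0,1]$. Each index $i$ maintains a list, initially its class. Let $\lambda^i_s(\omega)$ be the fraction of that list, just before time $s$, that contains $\omega$. Index $i$ *accepts* a point $(s,\omega,z)$ of $\Pi$ if $z<\lambda_s^i(\omega)$. It then deletes the signals that do not contain $\omega$. At time $t$, draw $U_i$ uniformly from the remaining list.

Given the classes, $U_i$ is uniform on class $i$. Indeed, conditioning on $U_i$ multiplies the law of $\Pi$ by the product of $\mathbb I\{\omega\in S_{U_i}\}/\lambda_s^i(\omega)$ over the accepted points. Since $\int\lambda_s^i=|S_{U_i}|$, this product is a Girsanov density [14, Chapter VIII]. Under it, the intensity of $\Pi$ on $\{z<\lambda^i_s\}$ is $\mathbb I\{\omega\in S_{U_i}\}/\lambda_s^i$. So the accepted points form a unit-intensity Poisson process on $[0,t]\times S_{U_i}$.

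Each index thus reproduces the original experiment, with $tN+o(N)$ further samples. By $\mathsf P(b\tau,h')$, its final list has at most $e^{h'N}$ members w.h.p.

Below, $\iint$ denotes integration over $[0,t]\times\Omega$. Every sum over points that we use differs from its compensator by a martingale of variance $O(N)$, hence by $o(N)$ in probability. In particular, the logarithm of the list size drops by $\iint\lambda^i\log(1/\lambda^i)+o(N)$. Goodness gives $\int\lambda_s^i\log(1/\bar\lambda)\leq cN$. With probability at least $p^K-o(1)$, every $i$ therefore satisfies
$$0\leq\iint\lambda^i\log\frac{\lambda^i}{\bar\lambda}\leq NB,\tag{A.7}$$
where
$$B=tc-h+h'+\Delta+2\epsilon=B_0+O(\epsilon),\qquad B_0=\beta r_j-bh+h'+\Delta .$$

*Step 3: A common output.* Apply Lemma 10 with the normalized measure on $[0,t]\times\Omega$, whose total mass is $O(N)$. For a large constant $K$, some pair $i\neq l$ satisfies
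$$\iint G(\lambda^i,\lambda^l)\leq N(B+\epsilon),\qquad\iint G(\lambda^l,\lambda^i)\leq N(B+\epsilon).\tag{A.8}$$
There are at most $K^2$ pairs. So for one fixed pair, admissibility, distinct digits, (A.7) and (A.8) hold together with probability bounded away from zero.

Let $Y$ consist of the points accepted by both indices, and feed $X^n$ and $Y$ to the decoder. The digits differ, so the decoder errs for one of the two indices. We may assume that it errs for $i$, jointly with the preceding event, with probability bounded away from zero.

The intensity of $Y$ is $\mu=\min\{\lambda^i,\lambda^l\}$. By (A.7) and the Pinsker and Cauchy–Schwarz inequalities, $\iint(\lambda^i-\mu)\leq N\sqrt{2tB}$. On this event, up to vanishing probability, the total count $n'=n+|Y|$ therefore obeys
$$\max\{\tau,\ b\tau-\sqrt{2tB}\}\leq n'/N\leq b\tau+2\epsilon.\tag{A.9}$$

*Step 4: Change of measure.* Condition on $X^n$, the classes and $U_i$. Then $Y$ has intensity $\vartheta=\mu/\lambda^i$ on $[0,t]\times S_{U_i}$. Let $\mathbb P_0$ be the unit-intensity Poisson law on this set, and put
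$$\log Z=\sum_Y\log\vartheta+\int_0^t\!\!\int_{S_{U_i}}(1-\vartheta).$$
For every set $\mathcal A$ of outputs, $\mathbb E[\mathbb I\{Y\in\mathcal A\}/Z]\leq\mathbb P_0[\mathcal A]$. This is Girsanov's formula, with an inequality because $\vartheta$ may vanish: by the product rule, $\mathbb P_0[\mathcal A|Y_{\leq s}]/Z_s$ is a nonnegative supermartingale.

The integral in $\log Z$ is the compensator, given $U_i$, of the number of points accepted by $i$ but not by $l$. Without conditioning on $U_i$, the same number has compensator $\iint(\lambda^i-\mu)$. Likewise, the sum has compensator $\iint\mu\log(\mu/\lambda^i)$. Hence
$$\log Z=\iint G(\lambda^i,\lambda^l)+o(N)\quad\text{in probability}.$$

Take $\mathcal A$ to be a decoding error with a count satisfying (A.9). On that range, $d(n'/N)\leq d(b\tau)+\ell\sqrt{2tB}+O(\epsilon)$. Since $U_i$ is safe, (A.2) and (A.8) bound the probability of the event in Step 3 by
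$$\exp\left\{N\left[B+d(b\tau)+\ell\sqrt{2tB}-\beta r_j+O(\epsilon)\right]\right\}+o(1).$$
That probability does not vanish. Letting $\epsilon\to0$, we obtain $B_0\geq0$ and
$$\beta r_j\leq B_0+d(b\tau)+\ell\sqrt{2\beta\tau B_0}.\tag{A.10}$$

However, (A.4) says that $B_0+d(b\tau)+\sqrt2\beta\ell^{3/2}<\beta r_j$. Together with (A.6), it gives $B_0\leq d(\tau)-d(b\tau)\leq\beta\tau\ell$. The last term of (A.10) is then at most $\sqrt2\beta\ell^{3/2}$, a contradiction. ∎

**Proof of Theorem 2.** If $\tau\geq1/b$, the proof of Theorem 1 gives $\mathbb E\log|\mathcal L_0|=H(U|X^n)=o(N)$. So $\mathsf P(\tau,h)$ holds for every $h>0$.

Now let $\theta$ solve (2), and put $\tau=\theta/b$ and $\ell=\log(1/\tau)$. Let $K_0\leq\ell/a$ be the largest integer with $b^{K_0}\tau\leq1$. Apply Lemma 11 downwards from $b^{K_0}\tau$ to $\tau$. This gives
$$\frac1NH(U|X^n)\leq\sum_{i=1}^{K_0}b^{-i}d(b^i\tau)+\frac\ell a\left(\Delta+\sqrt2\beta\ell^{3/2}\right)+o(1).$$
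On the other hand, $H(U|X^n)\geq N(r_1-\tau L)-o(N)$. By (2),
$$\tau L+\sum_{i=1}^{K_0}b^{-i}d(b^i\tau)=\frac1b\sum_{j\geq0}[b^{-j}-\theta]_+=\frac{f(q)}\beta .$$
Comparing the sum in (2) with an integral gives
$$\sqrt{2aL}-a\leq\log(1/\theta)\leq\sqrt{2aL}.\tag{A.11}$$
For $\beta\leq1$ we have $\beta/2\leq a\leq\beta$, so $\ell\leq\sqrt\beta\,(1+\sqrt{2L})$. Multiplying the bound on $r_1$ by $\beta q$,
$$\beta J\delta\leq qf(q)+2\delta\ell+2\sqrt2\,\beta^{9/4}e^{-L}(1+\sqrt{2L})^{5/2}.$$
The maximum of $e^{-L}(1+\sqrt{2L})^{5/2}$ is below $3.51$, so the last term is at most $10\beta^{9/4}$. Since $q>E/2$, the quantity $\ell$ stays bounded as $\delta\to0$. Let $\delta\to0$ with $\beta J\delta\to E$. ∎

## Appendix B: Reliability Analysis of the Replication Scheme

**Proof of Theorem 3.** We use on–off systems with finitely many time slots, whose estimators depend only on the slot counts. Identify the slots with the atoms of a finite probability space. Suppose that a family of such systems, on spaces $\Omega_0$, has signals $S_0(v)$ of probability $q$ and achieves the exponent $q\phi$. Let $\theta\leq1-\phi$. We construct a family with duty cycle $q'=\theta q$ and exponent $q'\phi'$, where
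$$\phi'=\frac{\beta(1-\theta)+\phi}{b}.\tag{B.1}$$

Let $R=q'(1-\theta-\phi)/b\geq0$, $m=\lceil e^{RT/k}\rceil$ and $M=m^k$. Write $u=(w+v)/m$, with $w\in\{0,\ldots,m-1\}^k$ and $v\in[0,1)^k$. Take the original system of duration $\theta T$. Use the space $\Omega_0\times\{0,1\}^M$, whose extra coordinates $\varepsilon_w$ are independent Bernoulli$(\theta)$ variables, and transmit
$$S(u)=S_0(v)\times\{\varepsilon_w=1\}.$$

The receiver chooses any $\hat w$ such that $\varepsilon_{\hat w}=1$ at all the photons. The true index always qualifies. Any other index qualifies with probability $e^{-Tq'(1-\theta)}$.

The $\Omega_0$-coordinates of the photons are distributed exactly as the output of the original system of duration $\theta T$. Its estimator supplies $\hat v$, which we may take in the unit cube. With $\hat u=(\hat w+\hat v)/m$,
$$\mathbb E_u\|\hat u-u\|^\alpha\leq k^{\alpha/2}Me^{-Tq'(1-\theta)}+m^{-\alpha}e^{-Tq'\phi+o(T)}.$$
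Both terms have exponent $q'\phi'$.

Start from the always-on system, with $q=1$ and $\phi=0$. Apply (B.1) with $\theta_{K-1},\ldots,\theta_0$ in turn. By (B.1), $\phi'\leq1-\theta$, so the ordering of the $\theta_j$ ensures $\theta\leq1-\phi$ at every step. The result is (4). ∎

## Appendix C: Proofs for the Comparison and the Asymptotic Analysis

**Proof of Proposition 5.** Let $(q,\rho)$ attain (1). Then $0<q<1$ and $\rho>0$.

Suppose that $\rho<1$. Write $1/\rho=K+s$, with $K$ an integer and $0\leq s<1$. Use $K$ layers with $\theta=q^\rho$, followed by one with $\theta^s$. Since $1-\theta^s\geq s(1-\theta)$, (4) gives
$$E^*\geq q(1-q^\rho)\left[1-b^{-K}(1-s\beta/b)\right].$$
Moreover,
$$b^{-K}(1-s\beta/b)\leq\frac1{b^K+s\beta b^{K-1}}\leq\frac1{1+\beta/\rho}.$$
The first inequality is strict if $s>0$, and the second if $K\geq2$. Hence $E^*>E_{\rm sep}$.

Suppose that $\rho=1$. Then $q=\min\{\sigma,1/2\}<1/b$. Use the two layers $(q/z,z)$. The sum in (4) is $1-q/z+(1-z)/b$. At $z=1$ it reproduces $E_{\rm sep}$ and has derivative $q-1/b<0$. Any $z$ slightly below $1$ gives a strict improvement. ∎

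**Proof of Proposition 6.** By Theorems 2 and 3, it suffices to expand $E_{\rm rep}$. First take $L=\log(1/q)\in[1/2,2]$. Put $z_j=[\log(1/\theta)-ja]_+$ and $w=\log(1/\theta)+a/2$. Then
$$f=2\sinh(a/2)\,e^{-w}\left[L+\sum_j(e^{z_j}-1-z_j)\right].$$
The midpoint rule gives $L=w^2/(2a)+O(a)$, and
$$\sum_j(e^{z_j}-1-z_j)=\frac1a\left(\frac{w^3}6+\frac{w^4}{24}\right)+O(a^{3/2}).$$
Thus, uniformly in $L$,
$$qf=aLe^{-L}\left[1-\frac23\sqrt{2aL}+\frac{aL}2+O(a^{3/2})\right].$$
The maximum of the explicit terms is at $L=1-\sqrt{2a}/3+O(a)$, and gives
$$\frac ae\left[1-\frac23\sqrt{2a}+\frac{11}{18}a+O(a^{3/2})\right].$$
Values of $L$ outside $[1/2,2]$ are worse for small $\beta$, because $qf\leq\beta Le^{-L}$. Substituting $a=\beta-\beta^2/2+O(\beta^3)$ proves the first claim.

For separation, maximizing (1) over $q$ leaves $\frac{\beta\rho}{\beta+\rho}(1+\rho)^{-1-1/\rho}$. The last factor decreases with $\rho$ and equals $e^{-1}(1-\rho/2+O(\rho^2))$. The optimum is $\rho=\sqrt{2\beta}+O(\beta)$, which gives the second claim. ∎

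**Proof of Proposition 7.** Take $q=\sigma$, and let $K\leq1+a^{-1}\log(1/\theta)$ be the number of positive terms in (3). Then
$$1-f=b^{-K}+K\theta\beta/b\leq(K+1)\theta .$$
Theorem 3 and (A.11) give the upper estimate.

For the lower estimate, let $\bar y=\sqrt{2\beta(L+1)+y_0^2}$. In Theorem 1, values $y\geq\bar y$ contribute at most $\sigma/e$. Values $y\leq\bar y$ contribute at most $\sigma[1-(1+\bar y)e^{-\bar y}]$. Finally, $\bar y=\sqrt{2\beta L}+o(1)$.

For $\sigma\leq1/e$, the optimal duty cycle in (1) is $q=\sigma$. Therefore
$$1-\frac{E_{\rm sep}}\sigma=\min_{0\leq\rho\leq1}\frac{\rho+\beta e^{-\rho L}}{\beta+\rho}\sim\frac{\log L}{\beta L}.\qquad∎$$
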